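\documentclass{article}
\usepackage{fullpage,natbib,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xs}{x^{\star}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\innr}[1]{\langle#1\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{assumption}{Assumption}

\title{The Optimal Complexity of Asynchronous Lock-Free\\ Finite-Sum Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the oracle complexity of minimizing a sparse finite sum with lock-free workers. For $n$ smooth components, condition ratio $\kappa$, sparsity $\Delta$ and overlap $\tau$, we give a method with sparse updates that uses $O\big((n+\sqrt{\kappa n}+\tau\sqrt{\Delta\kappa})\log\frac1\eps\big)$ gradients. On ill-conditioned problems this widens the linear speed-up range of \citet{ZSC} from $\tau=O(1/\sqrt\Delta)$ to $\tau=O(\sqrt{n/\Delta})$. The method needs no unbiasedness assumption, no barrier and no restart, and it supports separable proximal terms. A refined form of the bound is matched, for all $n,\kappa,\Delta,\tau$, by a lower bound for randomized algorithms.
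\end{abstract}

\section{Introduction}
We study the problem
\begin{equation}\label{prob}
\min_{x\in\R^d}F(x)\triangleq f(x)+h(x),\qquad f(x)=\frac1n\sum_{i=1}^nf_i(x),\qquad h(x)=\sum_{v=1}^dh_v([x]_v).
\end{equation}
Each $f_i$ is convex and $L$-smooth and depends only on the coordinates in a set $T_i$. Each $h_v$ is closed, proper and convex, and $F$ has quadratic growth with modulus $\mu$. Linear models on sparse data, with $\ell_1$ or $\ell_2$ penalties or box constraints, are typical instances. Let $\kappa=L/\mu$, and let $\Delta$ be the largest fraction of the components that share one coordinate.

On a single processor, SVRG \citep{SVRG} and SAGA \citep{SAGA} reach relative accuracy $\eps$ with $O((n+\kappa)\log\frac1\eps)$ component gradients, and Katyusha \citep{Katyusha} replaces $\kappa$ by $\sqrt{\kappa n}$. On a shared-memory machine one wants the same count while up to $\tau$ iterations overlap, each doing sparse work without locks. This is called a \emph{linear speed-up}. Its study began with Hogwild!\ \citep{Hogwild} and was extended to variance reduced methods through the perturbed iterate framework \citep{Mania,Leblond,Pedregosa}.

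\citet[Theorem 2]{ZSC} brought acceleration into this framework. For $h=0$ their complexity is
\begin{equation}\label{old}
O\Big(\max\Big\{n,\sqrt{\kappa n(1+\sqrt\Delta\,\tau)}\Big\}\log\tfrac1\eps\Big),
\end{equation}
which gives a linear speed-up for $\tau=O(\Delta^{-1/2}\max\{1,n/\kappa\})$ and $\tau=O(n)$. When $\kappa\ge n$ and $\Delta$ is a constant, as in all their real datasets, this covers only a constant overlap. Their proof also assumes that the vector a worker reads is independent of its sample. They point out that sparse implementations violate this assumption and that no way around it was known. Proximal terms and the removal of the barrier after each epoch are left open as well. This raises two questions. \emph{How much overlap can acceleration tolerate? Can that limit be reached when delays depend on the samples?}

We answer both. Let $L_f\le\Delta L$ be a smoothness constant of $f$, put $\kappa_f=L_f/\mu$, and define
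\[
\Lambda(c)\triangleq1+\frac{\log(1/\eps)}{\log(1+c^{-1/2})}=O\big((1+\sqrt c)\log\tfrac1\eps\big).
\]
We prove that the complexity of \eqref{prob} with overlap $\tau$ is
\begin{equation}\label{new}
\Theta\big(n\Lambda(\kappa/n)+\tau\Lambda(\kappa_f)\big).
\end{equation}
The upper bound (Theorem~\ref{thm:async}) uses only plain reads and writes, scalar atomic additions and a shared counter. It holds against a scheduler that sees the samples. The lower bound (Theorem~\ref{thm:lower}) holds even for $\tau$ perfectly synchronized workers. For $h=0$, \eqref{new} is $O((n+\sqrt{\kappa n}+\tau\sqrt{\Delta\kappa})\log\frac1\eps)$. In the range $\tau=O(n)$ of \eqref{old}, this is never of larger order than \eqref{old}, and it is smaller by a factor of order $n^{1/4}$ when $\kappa\ge n$ and $\tau=\sqrt{n/\Delta}$.

Besides \citep{ZSC}, the closest works are the following. \citet{Fang} accelerate asynchronous SVRG under consistent reads. Their leading term is $\tau\sqrt{\kappa n}$, or $(1+\Delta\tau)\sqrt{\kappa n}$ under a sparsity condition. Synchronous mini-batch methods \citep{Katyusha,Murata} already have a cost that is additive in the batch size, but they wait at the end of every batch. \citet{Attia} avoid waiting by discarding stale gradients, which is a source of bias when delays depend on the samples. \citet{Dahan} treat such delays for stochastic gradient methods. \citet{Jiang} obtain an additive delay term for non-convex finite sums on a parameter server, and they too compute snapshots in the background. For exact gradients with a fixed delay, \citet{DREAM} attain, up to logarithms, the lower bound $\tau\sqrt\kappa\log\frac1\eps$ that \citet{Arjevani} proved for span methods. Accelerated asynchronous coordinate descent \citep{ColeTao,A2BCD} uses a different oracle.

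\section{Preliminaries}
\paragraph{Notations} We write $[x]_v$ for coordinate $v$ of $x$, $\norm\cdot$ for the Euclidean norm, and $(a)_+=\max\{a,0\}$. Let $p_v=|\{i:v\in T_i\}|/n$, so that $\Delta=\max_vp_v$. A coordinate with $p_v=0$ decouples from the problem, so we assume $p_v\ge1/n$. The mean support size is $\bar d=\frac1n\sum_i|T_i|=\sum_vp_v$.

Let $B(x,y)=f(x)-f(y)-\innr{\nabla f(y),x-y}$. Applying smoothness to each $f_i$ on its support gives $B(x,y)\le\frac L2\sum_vp_v[x-y]_v^2$. Hence $L_f=\Delta L$ is always a valid smoothness constant of $f$, and any smaller valid one may be used. We take $L_f\ge L/n$, which is no loss because each $f_i$ is $nL_f$-smooth. The standard inequality for smooth convex functions \citep[Theorem 2.1.5]{Nesterov}, applied to $f$ and to each $f_i$, gives
\begin{equation}\label{interp}
\norm{\nabla f(x)-\nabla f(y)}^2\le2L_fB(x,y),\qquad\frac1n\sum_{i=1}^n\norm{\nabla f_i(x)-\nabla f_i(y)}^2\le2LB(x,y).
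\end{equation}
\emph{Quadratic growth} means that $F(x)-F(\xs)\ge\frac\mu2\norm{x-\xs}^2$ for all $x$, where $\xs$ minimizes $F$. It follows from $\mu$-strong convexity. Given $x_0$ with $F(x_0)<\infty$ and $\eps\in(0,\frac12]$, an output $x$ has \emph{accuracy} $\eps$ if $\E F(x)-F(\xs)\le\eps\,(F(x_0)-F(\xs))$.

\section{Serial Pipelined Accelerated SVRG}
We begin with a serial method (Algorithm~\ref{alg:serial}) that never uses its most recent gradients. This slack will let overlapping workers reproduce its iterates exactly. Section~\ref{sec:clocks} describes the method and states its rate, and Section~\ref{sec:remarks} comments on its design.

\subsection{Coordinate Clocks and Predicted Gradients}\label{sec:clocks}
Fix an integer $b\ge1$. Let $R\in\{1,2,4,\dots\}$ be minimal with $Rb\ge n$, and set $M=4R$ and $m=Mb$. Then $4n\le m\le8\max\{n,b\}$. \emph{Block} $t\in\mathbb Z$ consists of the iterations $tb,\dots,tb+b-1$. \emph{Epoch} $s$ consists of the blocks $sM,\dots,sM+M-1$, and $s(t)=\lfloor t/M\rfloor$.

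Every coordinate has its own clock. Let $r_v\in\{1,2,4,\dots\}$ be minimal with $r_vbp_v\ge1$. \emph{Period} $q$ of coordinate $v$ is the set of blocks
\[
I_{v,q}=\{qr_v,\dots,(q+1)r_v-1\}.
\]
Since $r_v\le R$, each epoch is a union of at least four periods. We call $v$ \emph{frequent} if $r_v=1$ and \emph{rare} otherwise. A rare coordinate satisfies $r_vp_v<2/b$.

Block $t$ has weight $w_t=\theta^t$ for some $\theta>1$, and it produces a gradient estimate $g_t$ at a point $y_t$. Coordinate $v$ makes one dual averaging decision $\zeta_{v,q}$ per period. It may use $g_t$ only up to period $q-4$, so it must predict the gradients in the window $W_{v,q}=\{t\ge0:(q-3)r_v\le t<(q+1)r_v\}$. With $\tx_s$ the snapshot of epoch $s$, put
\begin{equation}\label{G}
G_{v,q}=\sum_{0\le t<(q-3)r_v}w_t[g_t]_v+\sum_{t\in W_{v,q}}w_t\cdot
\begin{cases}[g_{q-4}]_v&\text{if $v$ is frequent},\\ [\nabla f(\tx_{s(t)})]_v&\text{if $v$ is rare},\end{cases}
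\end{equation}
\begin{equation}\label{zeta}
\zeta_{v,q}=\operatorname*{arg\,min}_{\zeta\in\R}\Big\{G_{v,q}\,\zeta+h_v(\zeta)\sum_{0\le t<(q+1)r_v}w_t+\frac\mu8\sum_{t<qr_v}w_t(\zeta-[y_t]_v)^2\Big\}.
\end{equation}
The last sum includes all negative $t$, for which $y_t=x_0$. Computing \eqref{zeta} is one scalar proximal step.

\begin{algorithm}[t]
\caption{SP-Acc-SVRG: Serial Pipelined Accelerated SVRG}\label{alg:serial}
\begin{algorithmic}[1]
\State \textbf{Input:} $x_0$, block size $b$, number of epochs $S$, and $\theta,\alpha,\beta,\rho$ from Theorem~\ref{thm:serial}.
\State Set $y_t=x_0$ and $g_t=\nabla f(x_0)$ for $t<0$.
\For{$t=0,\dots,T$, where $T=SM-1$}
\State If $t=sM$, set $\tx_s=\sum_{j:s(j)=s-2}w_jy_j\big/\sum_{j:s(j)=s-2}w_j$ and compute $\nabla f(\tx_s)$.
\State For each $v$ whose period $q$ starts at $t$, compute $\zeta_{v,q}$ by \eqref{G} and \eqref{zeta}.
\State $y_t=\rho y_{t-1}+\alpha z_t+\beta\tx_{s(t)}$, where $[z_t]_v=\zeta_{v,\lfloor t/r_v\rfloor}$.
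\State Sample $i_k\in\{1,\dots,n\}$ uniformly and independently for each $k$ in block $t$.
\State $\xi_t=\frac1b\sum_k\big(\nabla f_{i_k}(y_t)-\nabla f_{i_k}(\tx_{s(t)})\big)$ and $g_t=\nabla f(\tx_{s(t)})+\xi_t$.
\EndFor
\State \textbf{Output:} $y_T$.
\end{algorithmic}
\end{algorithm}

The analysis rests on the prediction errors $e_{v,q}=\sum_{0\le t<(q+1)r_v}w_t[g_t]_v-G_{v,q}$. A frequent coordinate predicts over only four blocks, so its error is controlled by the movement of $y_t$. A rare coordinate predicts over a long window, but the bias of its prediction carries a factor $p_v$ that cancels the length of the window. The next lemma, proved in Appendix~\ref{app:lemma}, makes this precise. Throughout, $\Gamma=\theta^M$, and $\sum_{v,q}$ ranges over all $v$ and $0\le q<SM/r_v$.

\begin{lemma}[Prediction error]\label{lem:error}
The iterates of Algorithm~\ref{alg:serial} satisfy
\[
\sum_{v,q}\frac{\E e_{v,q}^2}{w_{qr_v}}\le\sum_{t=0}^Tw_t\,\E\Big[1024\,\theta^3L_f\,B(y_{t-1},y_t)+\frac{400\,\Gamma L}b\,B(\tx_{s(t)},y_t)\Big].
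\]
\end{lemma}

The coupling that defines $y_t$ supplies both Bregman terms with a negative sign. Absorbing the errors into them gives the following rate, proved in Appendix~\ref{app:serial}.

\begin{theorem}\label{thm:serial}
Let $\theta=\min\big\{(1+\kappa_f^{-1/2})^{1/66},\ (1+\sqrt{n/\kappa})^{1/(66M)}\big\}$ and
\[
\beta=\frac1{8M\Gamma^2},\qquad\rho=(1-\beta)\theta^{-2},\qquad\alpha=1-\beta-\rho.
\]
For every $S\ge1$, Algorithm~\ref{alg:serial} satisfies $\E F(y_T)-F(\xs)\le2\theta^{-T}(F(x_0)-F(\xs))$. If $S$ is minimal with $2\theta^{-T}\le\eps$, then the output has accuracy $\eps$ and
\[
(S+1)m=O\big(n\Lambda(\kappa/n)+b\Lambda(\kappa_f)\big).
\]
\end{theorem}

\subsection{Remarks about Algorithm~\ref{alg:serial}}\label{sec:remarks}
\begin{itemize}
\item The vector $y_t$ need not be formed. For $t\in I_{v,q}$,
\begin{equation}\label{closed}
[y_t]_v=c+\rho^{\,t-qr_v+1}\big([y_{qr_v-1}]_v-c\big),\qquad c=\frac{\alpha\zeta_{v,q}+\beta[\tx_{s(t)}]_v}{\alpha+\beta}.
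\end{equation}
So $\sum_{t\in I_{v,q}}w_t[y_t]_v$ is a combination of two geometric sums, whatever $h_v$ is.
\item The term $\beta\tx_{s(t)}$ is the negative momentum of \citet{Katyusha}. Acceleration by averaging an optimistic online learner is due to \citet{Cutkosky} and \citet{Joulani20}. Optimism was used against delay by \citet{Hsieh} and \citet{Flaspohler}, and \citet{Joulani19} used dual averaging for asynchronous composite problems. What we add is the per-coordinate clock with its two predictors, and the race-free schedule of Section~\ref{sec:async}.
\item For $\kappa\ll n$, the bound $n\Lambda(\kappa/n)$ includes the gain of a factor $\log(n/\kappa)$ that \citet{Hannah18} found for serial SVRG.
\end{itemize}

\section{Asynchronous Pipelined Accelerated SVRG}\label{sec:async}
Algorithm~\ref{alg:async} distributes the work of Algorithm~\ref{alg:serial} over lock-free workers. It also computes the next snapshot gradient during the current epoch, so there is no separate full-gradient phase.

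\paragraph{Shared memory} The vector $\tg_s$ accumulates $\nabla f(\tx_s)$, and the scalar $A_{v,q}$ accumulates $\sum_{t\in I_{v,q}}w_t[\xi_t]_v$. The record $\rec_{v,q}$ holds six numbers:
\[
\zeta_{v,q},\qquad[y_{qr_v-1}]_v,\qquad[y_{(q+1)r_v-1}]_v,\qquad\sum_{0\le t<(q-3)r_v}w_t[g_t]_v,\qquad\sum_{t<(q+1)r_v}w_t[y_t]_v,
\]
and the part of the last sum that lies in the epoch of period $q$. It need not be read or written atomically.

Suppose period $q$ of $v$ lies in epoch $s$. The procedure \textsc{Refresh}$(v,q)$ reads $\rec_{v,q-1}$, $A_{v,q-4}$, $[\tx_s]_v$, $[\tg_s]_v$ and $[\tg_{(s-1)_+}]_v$. By \eqref{G}--\eqref{closed}, these determine $\rec_{v,q}$ through $O(1)$ operations and one proximal step. The procedure writes $\rec_{v,q}$, and if $q$ is the last period of epoch $s$ it also writes $[\tx_{s+2}]_v$. It is run two periods in advance, by the iteration at a fixed offset $o_v\in\{0,\dots,r_vb-1\}$ within period $q-2$.

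\begin{algorithm}[t]
\caption{AP-Acc-SVRG: Asynchronous Pipelined Accelerated SVRG}\label{alg:async}
\begin{algorithmic}[1]
\State \textbf{Initialize:} counter $=-m$; $\tx_0=\tx_1=x_0$; $\rec_{v,-1}$ from $x_0$; all $A_{v,q}$ and $\tg_s$ zero.
\Loop\ \textbf{in parallel}
\State Fetch and increment the counter to get $k$. Stop if $k\ge Sm$.
\State $t=\lfloor k/b\rfloor$, $s=s(t)$, $j=k-sm+1$.
\If{$k\ge0$}\Comment{sparse gradient step}
\State Sample $i_k$ uniformly.
\State For $v\in T_{i_k}$, read $\rec_{v,\lfloor t/r_v\rfloor}$ and $[\tx_s]_v$, and evaluate $[y_t]_v$ by \eqref{closed}.
\State For $v\in T_{i_k}$, atomically add $\frac{w_t}b[\nabla f_{i_k}(y_t)-\nabla f_{i_k}(\tx_s)]_v$ to $A_{v,\lfloor t/r_v\rfloor}$.
\EndIf
\If{$j\le n$}\Comment{next snapshot gradient}
\State Read $\tx_{s+1}$ on $T_j$. For $v\in T_j$, atomically add $\frac1n[\nabla f_j(\tx_{s+1})]_v$ to $[\tg_{s+1}]_v$.
\EndIf
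\For{each $v$ with $k\equiv o_v\pmod{r_vb}$}
\State $q=\lfloor t/r_v\rfloor+2$. If $0\le q<SM/r_v$, run \textsc{Refresh}$(v,q)$.
\EndFor
\EndLoop
\State \textbf{Output:} $y_T$, read from the last records.
\end{algorithmic}
\end{algorithm}

\paragraph{Ordering the iterates} Iteration $k$ starts when the number $k$ is fetched and ends with its last memory access. Its sample is drawn after it starts. The scheduler may depend on everything drawn or computed so far. Each $i_k$ is uniform given all earlier draws, so the samples are i.i.d.\ in whatever order they are revealed.

\paragraph{Assumption} We keep only one of the two assumptions of \citep{ZSC}.
\begin{assumption}[bounded overlaps]\label{ass}
For every $k$, iteration $k$ ends before iteration $k+\tau$ starts.
\end{assumption}
A serial execution has $\tau=1$. The usual formulation \citep{Leblond} says that, under some labeling, iterations whose labels differ by more than $\tau'$ never overlap. Each iteration then overlaps at most $2\tau'$ others, so Assumption~\ref{ass} holds with $\tau=2\tau'+1$.

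\begin{theorem}\label{thm:async}
Let Assumption~\ref{ass} hold, let $b\ge\tau$, and choose the parameters as in Theorem~\ref{thm:serial}. Under every scheduler, Algorithm~\ref{alg:async} returns the same point as Algorithm~\ref{alg:serial} with the same samples. It therefore reaches accuracy $\eps$ in
\[
O\big(n\Lambda(\kappa/n)+b\Lambda(\kappa_f)\big)
\]
iterations, none of which waits for another. Each iteration evaluates at most three component gradients. For suitable offsets it also performs $O(1+|T_{i_k}|+|T_j|+\bar d)$ scalar operations and proximal steps, where the term $|T_j|$ is present only if $j\le n$. The writable memory can be reduced to $O(d)$ numbers.
\end{theorem}

The proof is in Appendix~\ref{app:async}. Taking $b=\Theta(\tau)$ gives the upper bound in \eqref{new}. The mean cost of an iteration is $O(1+\bar d)$, as for earlier sparse methods. When $h=0$ we have $\Delta\kappa\ge1$ and $\Lambda(\Delta\kappa)=O(\sqrt{\Delta\kappa}\log\frac1\eps)$, which gives the next statement at once.

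\begin{corollary}[Speed-up condition]\label{cor:speed}
Let $h=0$ and $b=\Theta\big(\Delta^{-1/2}\max\{\sqrt n,\,n/\sqrt\kappa\}\big)$. For every $\tau\le b$, Algorithm~\ref{alg:async} has oracle complexity $O(\max\{n,\sqrt{\kappa n}\}\log\frac1\eps)$.
\end{corollary}

This range is larger than that of \eqref{old} by a factor $\min\{\sqrt n,\sqrt\kappa\}$. For the \textsf{KDD2010} data in \citep{ZSC}, $1/\sqrt\Delta=2.5$, whereas $\sqrt{n/\Delta}\approx10^4$. Beyond this range one can still do without an estimate of $\tau$, because workers can detect that $b$ is too small. The proof is again in Appendix~\ref{app:async}.

\begin{corollary}[Unknown overlap]\label{cor:unknown}
There is a sequence of runs of Algorithm~\ref{alg:async}, with one synchronization per run and no knowledge of $\tau$, that reaches accuracy $\eps$ under Assumption~\ref{ass}. If $\eps\le1/\log_2(2+\tau)$, it uses $O(n\Lambda(\kappa/n)+\tau\Lambda(\kappa_f))$ iterations in total.
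\end{corollary}

\subsection{Why the Delay Becomes Additive}
The method of \citep{ZSC} applies momentum once per epoch. Delay shortens every step of its inner loop, and so it multiplies $\sqrt{\kappa n}$. Here momentum acts once per block. Sampling noise limits the progress per epoch and delay limits the progress per block. These are the two separate terms in the minimum that defines $\theta$.

The unbiasedness assumption disappears because no cell is read while it is being written. The scheduler then has no influence on the iterates. Serial equivalence was also the goal of \citet{Cyclades}, who obtain it by partitioning a conflict graph and synchronizing between batches. Our schedule allows arbitrary conflicts between supports.

\section{Lower Bound}
Consider $\tau$ workers that run in lock step. In each \emph{tick}, each worker may query one pair $(i,x)$ and receive $f_i(x)$ and $\nabla f_i(x)$. Queries and the output may depend arbitrarily on $h$, the supports, random bits and all answers from earlier ticks. The \emph{cost} $N$ is $\tau$ times the number of ticks.

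Lock-step execution is one of the schedules that Assumption~\ref{ass} allows. Under it, the cost of Algorithm~\ref{alg:async} is of the order of its gradient count. The same holds for any method whose workers idle only a constant fraction of the time, such as that of \citep{ZSC} with $\tau\le n$.

\begin{theorem}\label{thm:lower}
Let $n,\tau\ge1$, $L,\mu>0$, $\Delta\in[1/n,1]$ and $\eps\le2^{-8}$. Suppose that a randomized algorithm of cost $N$ reaches accuracy $\eps$ on every instance of \eqref{prob}, in every dimension, with $h=\frac\mu2\norm\cdot^2$ and $\max_vp_v\le\Delta$. Then
\[
N=\Omega\big(n\Lambda(\kappa/n)+\tau\Lambda(\Delta\kappa)\big),
\]
with an absolute constant. If $\kappa\ge2n$, the same holds for instances with $h=0$ and $\mu$-strongly convex $f$.
\end{theorem}

These instances have $\Delta L$-smooth $f$, so choosing $\Delta=L_f/L$ gives the lower bound in \eqref{new}. In particular, the condition of Corollary~\ref{cor:speed} is necessary when $\kappa\ge2n$. The proof, in Appendix~\ref{app:lower}, uses Nesterov's chain \citep{Nesterov} with the flattening and random rotation of \citet{WS} and \citet{Graph}. We give it in full because we need sparse instances, queries of unbounded norm and the exact logarithmic factors.

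\section{Conclusion}
Under bounded overlaps alone, lock-free workers with sparse updates attain the complexity \eqref{new}, and even synchronized workers cannot do better. The result is theoretical: our constants are large and we have run no experiments. It does not show that the earlier perturbed iterate methods converge without their unbiasedness assumption. It also does not cover workers that stall indefinitely, for which one would want a bound in terms of the number of workers.

\begin{thebibliography}{99}\small
\bibitem[Allen-Zhu(2017)]{Katyusha} Z. Allen-Zhu. Katyusha: The first direct acceleration of stochastic gradient methods. \emph{JMLR}, 18, 2017.
\bibitem[Arjevani et~al.(2020)]{Arjevani} Y. Arjevani, O. Shamir, N. Srebro. A tight convergence analysis for stochastic gradient descent with delayed updates. \emph{ALT}, 2020.
\bibitem[Attia et~al.(2025)]{Attia} A. Attia, O. Gaash, T. Koren. Faster stochastic optimization with arbitrary delays via asynchronous mini-batching. \emph{ICML}, 2025.
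\bibitem[Cole and Tao(2018)]{ColeTao} R. Cole, Y. Tao. An analysis of asynchronous stochastic accelerated coordinate descent. arXiv:1808.05156.
\bibitem[Cutkosky(2019)]{Cutkosky} A. Cutkosky. Anytime online-to-batch conversions, optimism, and acceleration. arXiv:1903.00974.
\bibitem[Dahan et~al.(2026)]{Dahan} T. Dahan, R. Reshef, S. Goldstein, K. Y. Levy. Bringing order to asynchronous SGD: Towards optimality under data-dependent delays with momentum. arXiv:2605.02043.
\bibitem[Defazio et~al.(2014)]{SAGA} A. Defazio, F. Bach, S. Lacoste-Julien. SAGA: A fast incremental gradient method with support for non-strongly convex composite objectives. \emph{NeurIPS}, 2014.
\bibitem[Fang et~al.(2018)]{Fang} C. Fang, Y. Huang, Z. Lin. Accelerating asynchronous algorithms for convex optimization by momentum compensation. arXiv:1802.09747.
\bibitem[Flaspohler et~al.(2021)]{Flaspohler} G. Flaspohler et al. Online learning with optimism and delay. \emph{ICML}, 2021.
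\bibitem[G\"urb\"uzbalaban et~al.(2026)]{DREAM} M. G\"urb\"uzbalaban, M. H. Rafi, N. S. Aybat, W. U. Bajwa. DREAM: Delay-resistant acceleration with momentum. arXiv:2610.37444.
\bibitem[Hannah et~al.(2018)]{Hannah18} R. Hannah, Y. Liu, D. O'Connor, W. Yin. Breaking the span assumption yields fast finite-sum minimization. \emph{NeurIPS}, 2018.
\bibitem[Hannah et~al.(2019)]{A2BCD} R. Hannah, F. Feng, W. Yin. A2BCD: Asynchronous acceleration with optimal complexity. \emph{ICLR}, 2019.
\bibitem[Hsieh et~al.(2020)]{Hsieh} Y.-G. Hsieh, F. Iutzeler, J. Malick, P. Mertikopoulos. Multi-agent online optimization with delays: Asynchronicity, adaptivity, and optimism. arXiv:2012.11579.
\bibitem[Jiang et~al.(2026)]{Jiang} W. Jiang, D. Yu, Z. Li. Variance reduction with delayed feedback for non-convex optimization. arXiv:2610.28510.
\bibitem[Johnson and Zhang(2013)]{SVRG} R. Johnson, T. Zhang. Accelerating stochastic gradient descent using predictive variance reduction. \emph{NeurIPS}, 2013.
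\bibitem[Joulani et~al.(2019)]{Joulani19} P. Joulani, A. Gy\"orgy, C. Szepesv\'ari. Think out of the ``box'': Generically-constrained asynchronous composite optimization and hedging. \emph{NeurIPS}, 2019.
\bibitem[Joulani et~al.(2020)]{Joulani20} P. Joulani, A. Raj, A. Gy\"orgy, C. Szepesv\'ari. A simpler approach to accelerated optimization: Iterative averaging meets optimism. \emph{ICML}, 2020.
\bibitem[Leblond et~al.(2018)]{Leblond} R. Leblond, F. Pedregosa, S. Lacoste-Julien. Improved asynchronous parallel optimization analysis for stochastic incremental methods. \emph{JMLR}, 19, 2018.
\bibitem[Mania et~al.(2017)]{Mania} H. Mania et al. Perturbed iterate analysis for asynchronous stochastic optimization. \emph{SIAM J. Optim.}, 27(4), 2017.
\bibitem[Murata and Suzuki(2017)]{Murata} T. Murata, T. Suzuki. Doubly accelerated stochastic variance reduced dual averaging method for regularized empirical risk minimization. arXiv:1703.00439.
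\bibitem[Nesterov(2018)]{Nesterov} Y. Nesterov. \emph{Lectures on Convex Optimization}. Springer, 2018.
\bibitem[Pan et~al.(2016)]{Cyclades} X. Pan et al. CYCLADES: Conflict-free asynchronous machine learning. arXiv:1605.09721.
\bibitem[Pedregosa et~al.(2017)]{Pedregosa} F. Pedregosa, R. Leblond, S. Lacoste-Julien. Breaking the nonsmooth barrier: A scalable parallel method for composite optimization. \emph{NeurIPS}, 2017.
\bibitem[Recht et~al.(2011)]{Hogwild} B. Recht, C. R\'e, S. Wright, F. Niu. Hogwild!: A lock-free approach to parallelizing stochastic gradient descent. \emph{NeurIPS}, 2011.
\bibitem[Woodworth and Srebro(2016)]{WS} B. Woodworth, N. Srebro. Tight complexity bounds for optimizing composite objectives. \emph{NeurIPS}, 2016.
\bibitem[Woodworth et~al.(2018)]{Graph} B. Woodworth, J. Wang, A. Smith, B. McMahan, N. Srebro. Graph oracle models, lower bounds, and gaps for parallel stochastic optimization. arXiv:1805.10222.
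\bibitem[Zhou et~al.(2021)]{ZSC} K. Zhou, A. M.-C. So, J. Cheng. Accelerating perturbed stochastic iterates in asynchronous lock-free optimization. arXiv:2109.15292.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:error}}\label{app:lemma}
The points $z_t$, $y_t$ and $\tx_{s(t)}$ are determined by the samples of blocks before $t$. Hence the vectors $\nu_t=g_t-\nabla f(y_t)$ are martingale differences. Put
\[
\bar\xi_t=\nabla f(y_t)-\nabla f(\tx_{s(t)}),\qquad V_{t,v}=\frac1n\sum_{i=1}^n[\nabla f_i(y_t)-\nabla f_i(\tx_{s(t)})]_v^2,
\]
so that $\xi_t=\bar\xi_t+\nu_t$. We have
\begin{equation}\label{V}
\E[\nu_t]_v^2\le\frac{\E V_{t,v}}b,\qquad[\bar\xi_t]_v^2\le p_vV_{t,v},\qquad\sum_vV_{t,v}\le2LB(\tx_{s(t)},y_t).
\end{equation}
The first bound holds because the $b$ samples of a block are independent. The second is Cauchy--Schwarz over the $np_v$ components that involve $v$. The third is \eqref{interp}.

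\paragraph{Rare coordinates} Here $e_{v,q}=\sum_{t\in W_{v,q}}w_t[\bar\xi_t+\nu_t]_v$ and $|W_{v,q}|\le4r_v$. Apply Cauchy--Schwarz to the $\bar\xi_t$ and orthogonality to the $\nu_t$. By \eqref{V} and $r_vp_v<2/b$,
\[
\E e_{v,q}^2\le\Big(8r_vp_v+\frac2b\Big)\sum_{t\in W_{v,q}}w_t^2\,\E V_{t,v}\le\frac{18}b\sum_{t\in W_{v,q}}w_t^2\,\E V_{t,v}.
\]
In the window, $w_t\le\Gamma w_{qr_v}$, and each $t$ belongs to at most four windows. Therefore
\begin{equation}\label{rare}
\sum_q\frac{\E e_{v,q}^2}{w_{qr_v}}\le\frac{72\,\Gamma}b\sum_{t=0}^Tw_t\,\E V_{t,v}.
\end{equation}

\paragraph{Frequent coordinates} Let $u_t=\nabla f(y_t)-\nabla f(y_{t-1})$. Both $u_t$ and $\nu_t$ vanish for $t<0$. For $q-3\le t\le q$ we have $g_t-g_{q-4}=\sum_{j=q-3}^tu_j+\nu_t-\nu_{q-4}$. Thus
\[
|e_{v,q}|\le w_q\Big(4\sum_{t=q-3}^q|[u_t]_v|+\sum_{t=q-3}^q|[\nu_t]_v|+4|[\nu_{q-4}]_v|\Big).
\]
By Cauchy--Schwarz,
\[
\frac{e_{v,q}^2}{w_q}\le128\,\theta^3\sum_{t=q-3}^qw_t[u_t]_v^2+40\,\theta^4\sum_{t=q-4}^qw_t[\nu_t]_v^2.
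\]
Sum over $q$, and use \eqref{V} and $\theta^4\le\Gamma$:
\begin{equation}\label{freq}
\sum_q\frac{\E e_{v,q}^2}{w_q}\le\sum_{t=0}^Tw_t\,\E\Big[512\,\theta^3[u_t]_v^2+\frac{200\,\Gamma}bV_{t,v}\Big].
\end{equation}
Now add \eqref{rare} and \eqref{freq} over the coordinates. The lemma follows from $\norm{u_t}^2\le2L_fB(y_{t-1},y_t)$ and the last bound in \eqref{V}.\qed

\section{Proof of Theorem~\ref{thm:serial}}\label{app:serial}
Write $\delta=\theta-1$, so that $\sum_{j<t}w_j=w_t/\delta$. Let $Q_t=\E F(y_t)-F(\xs)$ and $\tilde Q_s=\E F(\tx_s)-F(\xs)$. These are finite, since the iterates take finitely many values and lie in the domain of $h$. For $t<0$, $Q_t=Q_{-1}=F(x_0)-F(\xs)$.

\paragraph{One block} Since $\rho+\alpha+\beta=1$, the definition of $y_t$ gives
\[
\rho(y_{t-1}-y_t)+\beta(\tx_{s(t)}-y_t)+\alpha(\xs-y_t)=\alpha(\xs-z_t).
\]
Take the inner product with $\nabla f(y_t)$, and use the definition of $B$ together with $B(\xs,y_t)\ge0$:
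\[
f(y_t)+\rho B(y_{t-1},y_t)+\beta B(\tx_{s(t)},y_t)\le\rho f(y_{t-1})+\beta f(\tx_{s(t)})+\alpha f(\xs)+\alpha\innr{\nabla f(y_t),z_t-\xs}.
\]
Add $h(y_t)\le\rho h(y_{t-1})+\beta h(\tx_{s(t)})+\alpha h(z_t)$ and take expectations. As $\E\innr{\nu_t,z_t-\xs}=0$, we obtain
\begin{equation}\label{step}
Q_t+\E\big[\rho B(y_{t-1},y_t)+\beta B(\tx_{s(t)},y_t)\big]\le\rho Q_{t-1}+\beta\tilde Q_{s(t)}+\alpha\,\E\mathcal R_t,
\end{equation}
where $\mathcal R_t=\innr{g_t,z_t-\xs}+h(z_t)-h(\xs)$.

\paragraph{Regret} Fix $v$. Let $\Psi_{-1}=0$ and, for $q\ge0$,
\[
\ell_q(\zeta)=\sum_{t\in I_{v,q}}w_t\big([g_t]_v\zeta+h_v(\zeta)\big),\qquad\Psi_q(\zeta)=\sum_{j=0}^q\ell_j(\zeta)+\frac\mu8\sum_{t<qr_v}w_t(\zeta-[y_t]_v)^2.
\]
The function $\Psi_q$ is strongly convex with modulus $\lambda_q=\mu w_{qr_v}/(4\delta)$. By \eqref{zeta}, $e_{v,q}$ is a subgradient of $\Psi_q$ at $\zeta_{v,q}$, so $\Psi_q(\zeta_{v,q})\le\min\Psi_q+e_{v,q}^2/(2\lambda_q)$. Since $\Psi_q\ge\Psi_{q-1}+\ell_q$, it follows that
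\[
\ell_q(\zeta_{v,q})\le\min\Psi_q-\min\Psi_{q-1}+\frac{2\delta}\mu\cdot\frac{e_{v,q}^2}{w_{qr_v}}.
\]
Sum over $q$, bound the last minimum by the value at $[\xs]_v$, and sum over $v$:
\begin{equation}\label{regret}
\sum_{t=0}^Tw_t\mathcal R_t\le\frac\mu8\sum_{t<T}w_t\norm{y_t-\xs}^2+\frac{2\delta}\mu\sum_{v,q}\frac{e_{v,q}^2}{w_{qr_v}}.
\end{equation}
By quadratic growth, the first term on the right has expectation at most $\frac14\sum_{t<T}w_tQ_t$.

\paragraph{Absorbing the errors} For $u\ge1$ we have $64u^2(u-1)\le u^2(u^{64}-1)\le u^{66}-1$. The choice of $\theta$ thus ensures
\[
64\,\theta^2\delta\le\kappa_f^{-1/2},\qquad64\,\Gamma^2(\Gamma-1)\le\sqrt{n/\kappa}.
\]
Moreover $\alpha/\rho=\theta^2-1\le2\theta\delta$, $\alpha\le2\delta$, $M\delta\le\Gamma-1$ and $Mb\ge4n$. Hence
\[
\frac{2\alpha\delta}\mu\cdot\frac{1024\,\theta^3L_f}\rho\le4096\,\theta^4\delta^2\kappa_f\le1,
\]
\[
\frac{2\alpha\delta}\mu\cdot\frac{400\,\Gamma L}{b\beta}\le\frac{12800\,(M\delta)^2\Gamma^3\kappa}{Mb}\le\frac{3200\,(\Gamma-1)^2\Gamma^3\kappa}n\le1.
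\]
By Lemma~\ref{lem:error}, $\alpha$ times the expectation of the last term of \eqref{regret} is therefore at most the $w_t$-weighted sum of the Bregman terms in \eqref{step}.

\paragraph{Telescoping} Jensen's inequality gives $\sum_{t:s(t)=s}w_t\tilde Q_s\le\Gamma^2\sum_{t:s(t)=s-2}w_tQ_t$. Multiplying \eqref{step} by $w_t$ and summing now yields
\begin{equation}\label{tele}
\sum_{t=0}^Tw_tQ_t\le\rho\theta\sum_{t=-1}^{T-1}w_tQ_t+\beta\Gamma^2\sum_{t=-2M}^{T-2M}w_tQ_t+\frac\alpha4\sum_{t<T}w_tQ_t.
\end{equation}
With $\delta'=1-1/\theta$, we have
\[
\rho\theta+\beta=1-(1-\beta)\delta',\qquad\beta(\Gamma^2-1)=\frac{1-\theta^{-2M}}{8M}\le\frac{\delta'}4,\qquad\frac\alpha4\le\frac{(1-\beta)\delta'}2.
\]
As $\beta\le\frac12$, these give $\rho\theta+\beta\Gamma^2+\alpha/4\le1$. So the terms of \eqref{tele} with $0\le t<T$ can be dropped from both sides. The terms with $t<0$ total at most
\[
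\Big(\rho+2M\beta\Gamma^2+\frac\alpha{4\delta}\Big)Q_{-1}\le\Big(1+\frac14+\frac12\Big)Q_{-1}.
\]
Hence $w_TQ_T\le2Q_{-1}$, which is the stated rate.

For the minimal $S$,
\[
(S+1)m\le3m+66\log\frac2\eps\cdot\max\Big\{\frac b{\log(1+\kappa_f^{-1/2})},\ \frac m{\log(1+\sqrt{n/\kappa})}\Big\}.
\]
This is $O(m\Lambda(\kappa/n)+b\Lambda(\kappa_f))$. Finally, $m\le8\max\{n,b\}$, and $\Lambda(\kappa/n)\le\Lambda(\kappa_f)$ because $L_f\ge L/n$.\qed

\section{Proofs of Theorem~\ref{thm:async} and Corollary~\ref{cor:unknown}}\label{app:async}
\paragraph{Equivalence} We check that if iteration $k$ writes a cell and iteration $k'$ reads it, then $k'\ge k+b$. Periods below are those of coordinate $v$. Each contains $r_vb$ iterations, with $b\le r_vb\le m/4$.
\begin{itemize}
\item $\rec_{v,q}$ is written in period $q-2$. It is read by \textsc{Refresh}$(v,q+1)$, exactly $r_vb$ iterations later, and in period $q$.
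\item $A_{v,q}$ is written in period $q$. It is read by \textsc{Refresh}$(v,q+4)$, in period $q+2$.
\item $[\tx_s]_v$, for $s\ge2$, is written in the third-last period of epoch $s-2$. It is read in epochs $s-1$ and $s$.
\item $[\tg_s]_v$ is written in the first $n\le m/4$ iterations of epoch $s-1$. It is read by refreshes for periods in epochs $s$ and $s+1$. None of these runs before the last $2r_vb\le m/2$ iterations of epoch $s-1$.
\end{itemize}
By Assumption~\ref{ass} and $b\ge\tau$, all writes to a cell are thus complete before any of its readers starts. The only concurrent writes are atomic additions, which commute. By induction on $k$, every value that iteration $k$ reads equals the corresponding quantity in Algorithm~\ref{alg:serial}. The outputs therefore agree. There are $(S+1)m$ iterations, so Theorem~\ref{thm:serial} gives the accuracy and the complexity.

\paragraph{Work} The mean number of refreshes assigned to an iteration is $\sum_v1/(r_vb)\le\sum_vp_v=\bar d$. Choose the offsets in order of increasing $r_v$, each time taking a least loaded residue modulo $r_vb$. Each earlier modulus divides the current one, so the loads always differ by at most one. No iteration then has more than $\lceil\bar d\rceil$ refreshes, and their list can be tabulated in advance. The remaining work is proportional to the sizes of the supports involved.

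\paragraph{Memory} Store the indices $q$ and $s$ modulo four. The record $\rec_{v,q}$ is last read in period $q$ and is overwritten in period $q+2$. The reader of $A_{v,q}$ clears it in period $q+2$, and the cell is reused in period $q+4$. The cells $[\tx_s]_v$ and $[\tg_s]_v$ are not read after epoch $s+1$. The refresh that writes $[\tx_{s+4}]_v$ overwrites the first and clears the second. It runs in the third-last period of epoch $s+2$, and additions to $\tg_{s+4}$ begin in epoch $s+3$. In every case a full period separates the conflicting accesses.\qed

\paragraph{Proof of Corollary~\ref{cor:unknown}} Let iteration $k$ end by reading the counter, and let it raise an alarm if iteration $k+b$ has already started. A run without alarms has the ordering used above, so it returns the output of Algorithm~\ref{alg:serial}. No alarm occurs when $b\ge\tau$.

Let $b_0=\lceil n\Lambda(\kappa/n)/\Lambda(\kappa_f)\rceil$. For $j=0,1,\dots$, run Algorithm~\ref{alg:async} from $x_0$ with $b=2^jb_0$, accuracy $\eps_j=\eps/(2(j+1)^2)$ and fresh samples. Return the output of the first run that has no alarm. The scheduler may influence which run this is. However, the returned error is at most the sum over all $j$ of the errors of the serial outputs, and $\sum_j\eps_j<\eps$. So the accuracy is $\eps$.

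Every executed run has $2^jb_0\le\max\{b_0,2\tau\}$. If $\eps\le1/\log_2(2+\tau)$, then $j+1\le2/\eps$ and hence $\eps_j\ge\eps^6$. Run $j$ thus takes $O(2^jb_0\Lambda(\kappa_f))$ iterations. The total is $O((b_0+\tau)\Lambda(\kappa_f))=O(n\Lambda(\kappa/n)+\tau\Lambda(\kappa_f))$.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
\paragraph{The chain} Let $\gamma>0$ be a parameter, and define $\omega\in(0,1)$ by $\gamma(1-\omega)^2=\omega$. Then $\omega^{-1/2}=\omega^{1/2}+\gamma^{-1/2}\le1+\gamma^{-1/2}$. Fix $J$ with $\omega^{2(J-N)}\le\frac14$. For $\eta\ge0$, let $\psi(u)=\frac12(|u|-\eta)_+^2$ and
\[
\phi(a)=-a_1+\gamma\sum_{j=1}^{J-1}\psi(a_j-a_{j+1})+\gamma(1-\omega)\psi(a_J),\qquad a\in\R^J.
\]
This function is convex and $4\gamma$-smooth. Let $a^\star$ minimize $\phi+\frac12\norm\cdot^2$, and let $-\mathcal E$ be the minimum value. We have $\phi(0)=0$ and $\norm{a^\star}\le\norm{\nabla\phi(0)}=1$.

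For $\eta=0$, the stationarity equations give $a_j^\star=(1-\omega)\omega^{j-1}$ and $\mathcal E=(1-\omega)/2$. So for $0\le K\le N$,
\[
\frac12\sum_{j>K}(a_j^\star)^2=\frac{1-\omega^{2(J-K)}}{1+\omega}\,\omega^{2K}\mathcal E\ge\frac38\,\omega^{2K}\mathcal E.
\]
By strong convexity, $a^\star$ and $\mathcal E$ are continuous in $\eta$. We can therefore fix $\eta>0$ such that
\begin{equation}\label{tail}
\frac12\sum_{j>K}(|a_j^\star|-\eta)_+^2\ge\frac14\,\omega^{2K}\mathcal E\qquad(0\le K\le N).
\end{equation}

\paragraph{Hiding the chain} Let $U\in\R^{d_0\times J}$ have orthonormal columns $u_1,\dots,u_J$, and let $D=2+1/\gamma$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. Define
\[
\Phi_U(x)=\chi(\norm x/D)\,\phi(U^\top x)+C_1\gamma(\norm x-D)_+^2.
\]
For $\norm x\le3D$ we have $\norm{\nabla\phi(U^\top x)}\le13\gamma D$ and $|\phi(U^\top x)|\le39\gamma D^2$. So the Hessian of the first term, which exists almost everywhere, equals $\chi\,U\nabla^2\phi\,U^\top$ plus a matrix that vanishes unless $2D\le\norm x\le3D$ and has norm at most $C_1\gamma$. This defines the absolute constant $C_1$.

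The Hessian of the second term lies between $0$ and $2C_1\gamma I$, and it is at least $C_1\gamma I$ for $\norm x\ge2D$. As $\nabla\Phi_U$ is locally Lipschitz, $\Phi_U$ is convex and $C_0\gamma$-smooth with $C_0=4+3C_1$.

Let $H_U=\Phi_U+\frac12\norm\cdot^2$. On the ball of radius $D$ it equals $\phi(U^\top x)+\frac12\norm x^2$. Hence its minimizer is $Ua^\star$, and $H_U(0)-\min H_U=\mathcal E$. Let $\Pi$ be the projection onto that ball. Strong convexity gives $H_U(x)-\min H_U\ge\frac12\norm{\Pi x-Ua^\star}^2$. With \eqref{tail}, for $K\le N$,
\begin{equation}\label{gap}
|\innr{u_j,\Pi x}|\le\eta\ \text{ for all }j>K\quad\Longrightarrow\quad H_U(x)-\min H_U\ge\tfrac14\,\omega^{2K}\mathcal E.
\end{equation}

\paragraph{Two instances} Take $x_0=0$ and $h=\frac\mu2\norm\cdot^2$. All matrices $U$ below are uniformly random and independent.
\begin{itemize}
\item[(A)] Split $x$ into $n$ parts $x^{(i)}\in\R^{d_0}$. Let $\gamma=\kappa/(2C_0n)$ and $f_i(x)=n\mu\,\Phi_{U_i}(x^{(i)})$. Then $F=\mu\sum_iH_{U_i}(x^{(i)})$ and $p_v=1/n$.
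\item[(B)] Let $n'=\lfloor\Delta n\rfloor\ge\Delta n/2$ and $\gamma=\kappa n'/(2C_0n)$. Set $f_i=(n\mu/n')\Phi_U$ for $i\le n'$, and $f_i=0$ with empty support otherwise. Then $F=\mu H_U$ and $p_v\le\Delta$.
\end{itemize}
All components are $L/2$-smooth. If $\kappa\ge2n$, we may instead replace $\Phi$ by $H$ in the nonzero components and set $h=0$. This keeps $F$, the supports and the information in each answer, and the components are then $L$-smooth.

\paragraph{What the algorithm learns} It suffices to fix the random bits of the algorithm and average over the instance. In (A), order the queries of each tick arbitrarily, and let the \emph{level} of a query to $f_i$ be one plus the number of earlier queries to $f_i$. In (B), the level of a query is the number of its tick, counted from one. Levels are at most $N<J$.

Consider a modified oracle. At level $\lambda$, it deletes from $\phi$ the terms $\psi(a_j-a_{j+1})$ with $j\ge\lambda$ and the term $\psi(a_J)$. Its answer involves only the columns $u_1,\dots,u_\lambda$ of the relevant matrix.

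Run the algorithm with this oracle. When it chooses a query of level $\lambda$, with relevant part $x$, it has received information only about $u_1,\dots,u_{\lambda-1}$ in that matrix. Given all columns used so far, each $u_j$ with $j\ge\lambda$ is uniform on the unit sphere of a subspace of dimension at least $d_0-J$. By Markov's inequality,
\[
\Pr\big(\norm x\le3D\text{ and }|\innr{u_j,x}|\ge\eta/2\big)\le\frac{36D^2}{\eta^2(d_0-J)}.
\]
The same bound applies to the projection by $\Pi$ of each part of the output, for each column that was never used. There are at most $(N+n)J$ such events. Choose $d_0$ so large that, with probability at least $\frac12$, none of them occurs.

In that case every query either has $\norm x>3D$, where the cutoff $\chi$ vanishes, or lies in an open set on which the deleted terms vanish. So the modified and the true oracle give the same run, and \eqref{gap} applies to its output.

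\paragraph{Counting} In (A), at least half of the components receive at most $K=\lfloor2N/n\rfloor$ queries. In (B), there are $K=N/\tau$ ticks. In both cases \eqref{gap} shows that accuracy $\eps$ forces $\eps\ge\omega^{2K}/16$. Since $\eps\le2^{-8}$, this gives $\omega^{2K}\le\sqrt\eps<1$. Hence
\[
K\ge1\qquad\text{and}\qquad K\ge\frac{\log(1/\eps)}{8\log(1+\gamma^{-1/2})}.
\]
Let $c=\kappa/n$ in (A) and $c=\Delta\kappa$ in (B). Then $\gamma\ge c/(4C_0)$, so Bernoulli's inequality gives $\log(1+\gamma^{-1/2})\le2\sqrt{C_0}\,\log(1+c^{-1/2})$. Thus $K=\Omega(\Lambda(c))$. Instance (A) yields $N=\Omega(n\Lambda(\kappa/n))$, and instance (B) yields $N=\Omega(\tau\Lambda(\Delta\kappa))$.\qed

\end{document}
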